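\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}

\centerline{\large Nonabelian Anomalies? \ \ The Limits of Choice}

\vspace{.5in}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf ABSTRACT}}
\bigskip

A regularization of the Weyl determinant, in the wide sense, is any extension of the fermion loops from distinct to coincident arguments. Federbush found gauge-invariant regularizations in four dimensions when all anomalies are abelian, and left the nonabelian case open. We settle the question for every compact gauge group and every even dimension $N\ge 4$. A gauge-invariant regularization exists if and only if the anomaly polynomial is a sum of products of invariant polynomials of lower degree. In four dimensions, therefore, no nonabelian anomaly can be regularized away, even with infinitely many added terms and without Lorentz or translation invariance. The obstruction is the integral of the $N$-point loop against one test function that vanishes near all coincident arguments.

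\vspace{.5in}

In two papers [1] Federbush showed that an abelian chiral anomaly can be removed by a change of regularization. The fermion loops are kept where their arguments are distinct, and are redefined, nonlocally, where two arguments coincide. Both papers ask whether the same can be done for a nonabelian anomaly. We prove that in four dimensions it cannot, and we determine in all higher even dimensions exactly which gauge anomalies can be removed.

The existence half of our result is a simple combination of [1] with the Green-Schwarz mechanism. The relation of that mechanism to terms supported at partly coincident points was pointed out by Nakayama [2]. The new part is the converse, which does not follow from the familiar arguments. The topological obstruction of [3] concerns large fields. In perturbation theory any determinant can be made gauge invariant by evaluating it in a fixed gauge. The analyses of the triangle diagram in [4] apply to abelian anomalies as well, so they cannot exclude Federbush's construction. In fact the triangle can always be repaired. The obstruction first appears in the box.

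We work on $M=\mathbb{R}^N$, $N=2m\ge4$, with Euclidean or Minkowski signature. The gauge group $G$ is compact and connected, with Lie algebra $\g$. The gauge field is classical, and two conventions are in force.

\begin{description}
\item[1)] The field $A$ and the gauge parameter $\lambda$ are smooth, $\g$-valued and of compact support. We write $F=dA+\frac12[A,A]$ and $\delta_\lambda A=d\lambda+[A,\lambda]$.
\item[2)] A functional is a formal series $W=\sum_{n\ge1}\frac1{n!}W_n(A,\dots,A)$ whose kernels $W_n$ are symmetric distributions on $M^n$.
\end{description}

Let $U_n\subset M^n$ be the set where all $n$ arguments are distinct. A functional is \emph{semilocal} if each $W_n$ vanishes on $U_n$. A term in which two factors of $A$, differentiated or not, are taken at the same point is semilocal, whatever else multiplies them.

We recall the form of the anomaly [5]. For an invariant polynomial $P$ of degree $k$ on $\g$, viewed as a symmetric multilinear form, put
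\begin{equation}
Q_P=k\int_0^1P(A,F_t,\dots,F_t)\,dt,\qquad F_t=tF+\tfrac12(t^2-t)[A,A].
\label{cs}
\end{equation}
Then $dQ_P=P(F)$ in the Weil algebra, the free graded commutative algebra on $A$ and $F$. Let $\iota_\lambda$ be the odd derivation with $\iota_\lambda A=\lambda$ and $\iota_\lambda F=0$. On polynomials in $A$ and $F$ one has $\delta_\lambda=d\iota_\lambda+\iota_\lambda d$. The usual regularization $\hat W$ of the logarithm of the Weyl determinant is invariant under proper Poincar\'e (or Euclidean) transformations, and is a solution of
\begin{equation}
\delta_\lambda W=\int_M\iota_\lambda Q_P .
\label{anom}
\end{equation}
Here $P(X)$ is a nonzero constant times $\tr X^{m+1}$, the trace taken in the fermion representation. We use nothing else about the fermions.

The properties sought in [1] for a new functional $W$ are, in dimension $N$:

\begin{description}
\item[P1)] $W$ has the same space-time invariance as $\hat W$.
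\item[P2)] $\delta_\lambda W=0$.
\item[P3)] $W-\hat W$ vanishes for fields in the Lorentz gauge.
\item[P4)] $W$ is a regularization, that is, $W-\hat W$ is semilocal.
\item[P5)] $W-\hat W$ has degree at most $N$ in $A$.
\end{description}

Call $P$ \emph{decomposable} if it is a sum of products $P'P''$ of invariant polynomials of positive degree. Our main result is the following.

\begin{description}
\item[R1)] \emph{A functional with P2) and P4) exists if and only if $P$ is decomposable. In that case it may be chosen to satisfy P1) and P5) too. For $N=4$ it then satisfies P3) as well, after a local counterterm is included in $\hat W$.}
\end{description}

The invariants of $\g$ are polynomials in the linear invariants and in the invariants of the semisimple part $[\g,\g]$. So $P$ is decomposable exactly when its restriction to $[\g,\g]$ is. For $N=4$ this means that $\tr X^3=0$ on $[\g,\g]$. The theories treated in [1] are thus the only ones possible.

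The negative half of R1) comes from a sum rule, valid for any theory with the anomaly (\ref{anom}).

\begin{description}
\item[R2)] \emph{Let $G$ be semisimple, $g:S^{N+1}\to G$ smooth, and $\vartheta=g^{-1}dg$. There is a smooth test function $\Psi_g$, with vector and group indices and with compact support in $U_N$, such that}
\begin{equation}
W_N(\Psi_g)=\int_{S^{N+1}}P(\vartheta,[\vartheta,\vartheta],\dots,[\vartheta,\vartheta])
\label{rule}
\end{equation}
\emph{for every invariant $P$ of degree $m+1$ and every $W$ satisfying (\ref{anom}).}
\end{description}

We first deduce R1). Two classical theorems are needed [6]. By Cartan's theorem, the form on $G$ whose pullback is integrated in (\ref{rule}) represents a nonzero primitive cohomology class whenever $P$ is not decomposable. By the Cartan-Serre theorem, a nonzero primitive class of $G$ has nonzero integral over some sphere. Suppose then that $P$ is not decomposable. Restrict all fields to $[\g,\g]$ and choose $g$ so that $\hat W_N(\Psi_g)\neq0$. A functional with P2) satisfies (\ref{anom}) with $P=0$, so it has $W_N(\Psi_g)=0$. As $\Psi_g$ is supported in $U_N$, P4) fails.

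Suppose instead that $P=\sum P'P''$. Since $m+1\ge3$ we may take each $P''$ of degree at least two. The Weil algebra is acyclic, so $Q_P=\sum Q_{P'}P''(F)+dB$ for an $N$-form $B$ polynomial in $A$ and $F$. Let $h$ be the codifferential followed by convolution with the massless propagator, normalized so that $dh+hd=1$ on forms of compact support. Set
\begin{equation}
W=\hat W-\int B-\sum\int (hQ_{P'})\wedge P''(F).
\label{added}
\end{equation}
We have $\delta_\lambda\int B=\int\iota_\lambda dB$ and $\delta_\lambda hQ_{P'}=hd\iota_\lambda Q_{P'}=\iota_\lambda Q_{P'}-dh\iota_\lambda Q_{P'}$. The form $P''(F)$ is closed and gauge invariant, so P2) follows. Every term of $B$ and of $P''(F)$ has at least two fields at one point, which gives P4). P1) is manifest. The Jacobi identity gives $P''([A,A])=0$, so the last term has degree at most $(2\deg P'-1)+(2\deg P''-1)=N$. This is P5). For $N=4$, $P'$ is linear and $hQ_{P'}$ is proportional to $\Box^{-1}\partial^\mu P'(A_\mu)$. The last term is then the added term of [1], and P3) holds relative to $\hat W-\int B$. \done

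The rest of the paper proves R2). The plan is to find a combination of Ward identities in which only distinct arguments occur, but on which the anomaly does not vanish. The topology of $U_n$ reduces this to finding a cycle in a finite-dimensional complex built from $\g$. The map $g$ supplies the cycle.

A \emph{test tensor} of order $n$ and type $(p_1,\dots,p_n)$ is a smooth tensor of compact support on $M^n$ that is a $p_i$-form in $x_i$. The type is $(1,\dots,1)$ unless stated. It is \emph{separated} if its support lies in $U_n$. Let $d_i$ be the exterior derivative in slot $i$, taken without a sign, so that the $d_i$ commute. Let $\hat d_i$ be the product of all of them except $d_i$, and $\hat d_{ik}$ the product of all except $d_i,d_k$. We call $d_1\cdots d_n\Psi$ the \emph{curvature} of $\Psi$. We also regard $a_1\otimes\dots\otimes a_n$ as the form $a_1(x_1)\wedge\dots\wedge a_n(x_n)$ on $M^n$.

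A \emph{colored} tensor has a factor of $\g$ in each slot. Colored tensors that differ by a permutation of slots are identified, and may be represented by their symmetrization. For a finite sum $\Psi=\sum\Psi_n$ put $\langle W,\Psi\rangle=\sum W_n(\Psi_n)$. On colored tensors with one slot of degree zero, define $\partial=\partial_0+\partial_1$ by
\begin{align*}
\partial_0(\lambda\otimes A_2\otimes\dots\otimes A_n)&=d\lambda\otimes A_2\otimes\dots\otimes A_n,\\
\partial_1(\lambda\otimes A_2\otimes\dots\otimes A_n)&=\sum_k A_2\otimes\dots\otimes[A_k,\lambda]\otimes\dots\otimes A_n .
\end{align*}
Then $\langle W,\partial\Lambda\rangle$ is the gauge variation of $W$ tested on $\Lambda$. Here and below, identities for product tensors extend to all test tensors by density.

We need four lemmas.

\begin{description}
\item[L1)] \emph{A test tensor of zero curvature equals $\sum_id_i\Lambda_i$, with $\Lambda_i$ of degree zero in slot $i$.}
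\end{description}

The Poincar\'e lemma for compact supports [7] gives a continuous operator $k$ with $1=dk+kd$ on 1-forms of compact support. Insert this in every slot and expand. The term $\prod k_id_i$ gives zero, and every other term is in the range of some $d_i$. \done

Let $\cH_n=H^{n+N-1}_c(U_n)$, the de Rham cohomology with compact supports. Let $\chi$ be a smooth function on $M$ of compact support, equal to 1 near the origin, and put $\chi_{ik}=\chi((x_i-x_k)/\epsilon)$. For a closed separated $v$ in the variables other than $x_i$, and small $\epsilon$, put
\[
\sigma_{ik}[v]=[d\chi_{ik}\wedge v].
\]
This defines $\sigma_{ik}:\cH_{n-1}\to\cH_n$, independently of $\epsilon$. If $\Psi$ is separated, of order $N$ and of zero curvature, then $\hat d_i\Psi$ is a closed form of degree $2N-1$. Its class $[\Psi]\in\cH_N$ does not depend on $i$, because $d(\hat d_{ik}\Psi)=\hat d_k\Psi-\hat d_i\Psi$ for $i<k$.

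\begin{description}
\item[L2)] \emph{(i) For $n\ge2$ and each $i$, $\cH_n=\sum_{k\ne i}\sigma_{ik}\cH_{n-1}$.}

\emph{(ii) Let $v$ be closed, separated, and of type $(2,\dots,2)$ and order $n\le N-1$. If $n=N-1$ assume $[v]=0$ in $\cH_n$. Then $v$ is the curvature of a separated tensor.}

\emph{(iii) Every class in $\cH_N$ is $[\Psi]$ for some separated $\Psi$ of zero curvature.}
\end{description}

Let the letters $\sR$, $\sZ$, $\sK$ stand for all form degrees, degrees $\ge2$, and degrees $\le1$. A word $w$ of length $n$ defines a complex. It consists of the forms of compact support on $U_n$ whose degree in $x_i$ is allowed by the $i$th letter. The differential is $d$, with disallowed components dropped. Write $H^q(w)$ for its cohomology; the empty word gives $\mathbb{R}$ in degree zero. There are exact sequences
\begin{gather}
H^{q-1}(\sK w)\to H^q(\sZ w)\to H^q(\sR w)\to H^q(\sK w)\to H^{q+1}(\sZ w),
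\label{e1}\\
\textstyle\bigoplus_k H^{q-1}(w)\to H^q(\sR w)\to H^{q-N}(w),
\label{e2}
\end{gather}
in which the displayed letter may stand in any slot $i$, and $k$ runs over the other slots. The first comes from a short exact sequence of complexes. For the second, compare $U_n$ with $M\times U_{n-1}$, where $x_i$ is unrestricted. There the cohomology is $H^{q-N}(w)$, by the Poincar\'e lemma for compact supports in $x_i$. The quotient complex consists of germs along the disjoint sets $x_i=x_k$. By the ordinary Poincar\'e lemma in $x_i$, each set contributes $H^q(w)$, represented by germs independent of $x_i$. When all letters are $\sR$, the connecting maps are the $\sigma_{ik}$.

For a word of length $n$ with $j$ letters $\sZ$ we claim:
\begin{description}
\item[a)] $H^q=0$ for $q<n+j$.
\item[b)] $H^q=0$ for $n+j<q<n+N-1$.
\item[c)] If $j\le N-2$, replacing every $\sZ$ by $\sR$ is injective on $H^{n+N-1}$.
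\end{description}
For a), use induction on $n$ and then on the number of $\sK$'s. The word $\sZ^n$ has no forms of degree below $2n$. If there is an $\sR$ use (\ref{e2}), and otherwise apply (\ref{e1}) to a $\sK$. For b) with $j=0$, the word $\sK^n$ has no forms of degree above $n$, and if there is an $\sR$ use (\ref{e2}), a) and induction on $n$. For $j>0$ the first three terms of (\ref{e1}) reduce $j$ by one. For c), the kernel at each replacement comes from $H^{n+N-2}$ of a word with at most $N-3$ letters $\sZ$, which vanishes by b).

By (\ref{e2}) and induction, $H^q(\sR^n)=0$ for $n\ge1$ and $q<n+N-1$. So for $w=\sR^{n-1}$, $n\ge2$ and $q=n+N-1$, the last term of (\ref{e2}) vanishes. This proves (i).

A separated $\Psi$ defines a class in $H^n(\sK^n)$. The connecting maps of (\ref{e1}) send it successively to
\[
\pm[d_1\cdots d_j\Psi]\in H^{n+j}(\sZ^j\sK^{n-j}).
\]
The cokernel of the $j$th map lies in $H^{n+j}(\sZ^{j-1}\sR\,\sK^{n-j})$. From b) and c) we conclude:
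\begin{description}
\item[d)] For $j<N-1$, every class in $H^{n+j}(\sZ^j\sK^{n-j})$ is of the form $[d_1\cdots d_j\Psi]$. For $j=N-1$, this holds for the classes that become zero when every $\sZ$ is replaced by $\sR$.
\end{description}
There are no coboundaries in degree $2n$ for $\sZ^n$, so d) with $j=n$ is (ii).

Now let $\eta\in\cH_N=H^{2N-1}(\sR^N)$. The coordinates $x_i$, $x_k-x_i$ split off a factor $M$ from $U_N$. By the K\"unneth formula, $\eta$ has a representative of degree $N$ in $x_i$. So $\eta$ becomes zero when any one $\sR$ is replaced by $\sK$. By (\ref{e1}) and c) we can then lift $\eta$, one slot at a time, to $\tilde\eta\in H^{2N-1}(\sZ^{N-1}\sR)$. By d), its image in $H^{2N-1}(\sZ^{N-1}\sK)$ is $[\hat d_N\Psi]$ for a separated $\Psi$. The next connecting map kills this image, so $\Psi$ has zero curvature. Hence $\hat d_N\Psi$ is a cocycle for $\sZ^{N-1}\sR$ too. Its class differs from $\tilde\eta$ by the image of an element of $H^{2N-1}(\sZ^N)=0$. This proves (iii). \done

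The next lemma is essentially F.~Cohen's theorem, in the form given by Sinha [8]. We include a proof because the signs matter. Let $\Lie(n)$ be the multilinear part of the free graded Lie algebra on \emph{odd} letters $e_1,\dots,e_n$, inside the free associative algebra. It has dimension $(n-1)!$. Let $\sigma_{ik}$ also denote the odd derivation that sends $e_k$ to $[e_i,e_k]=e_ie_k+e_ke_i$ and the other letters to zero.

Let $\gamma_{ik}$ be the pullback of the unit volume form of $S^{N-1}$ by $(x_i-x_k)/|x_i-x_k|$, in an auxiliary Euclidean metric. It is closed and of odd degree, and $\gamma_{ik}=\gamma_{ki}$. For $u\in\cH_n$ write $(\Gamma,u)=\int\Gamma\wedge u$ and
\[
\phi(u)=\sum_{s\in S_n}(\gamma_{s_1s_2}\gamma_{s_2s_3}\cdots\gamma_{s_{n-1}s_n},\,u)\;e_{s_1}\cdots e_{s_n}.
\]

\begin{description}
\item[L3)] \emph{The map $\phi$ is an isomorphism of $\cH_n$ onto $\Lie(n)$ that commutes with permutations. One has $\phi\sigma_{ik}=\pm\sigma_{ik}\phi$, the sign depending only on $n$ and $N$. Moreover, with $\pi$ running over the permutations of $2,\dots,n$,}
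\begin{equation}
(\gamma_{12}\gamma_{13}\cdots\gamma_{1n},u)=\sum_\pi\operatorname{sgn}\pi\;(\gamma_{1\pi_2}\gamma_{\pi_2\pi_3}\cdots\gamma_{\pi_{n-1}\pi_n},u).
\label{star}
\end{equation}
\end{description}

Permutations preserve the orientation of $M^n$, so they commute with $\phi$. If $\Gamma$ is a product of $\gamma$'s not containing $\gamma_{ik}$, then
\begin{equation}
(\Gamma,\sigma_{ik}v)=0,\qquad(\Gamma\gamma_{ik},\sigma_{ik}v)=\kappa\,(\Gamma|_{x_i=x_k},v),
\label{res}
\end{equation}
with $\kappa$ a fixed sign. The first equation is Stokes' theorem, $\Gamma$ being smooth on the support of $\chi_{ik}v$. The second follows as $\epsilon\to0$, since $\gamma_{ik}\wedge d\chi_{ik}$ tends to $\kappa$ times the delta form at $x_i=x_k$.

So a word occurs in $\phi(\sigma_{ik}v)$ only if $e_i$ and $e_k$ are adjacent, in either order, say at places $p$ and $p+1$. Its coefficient is then $\kappa(-1)^{n-1-p}$ times that of the contracted word in $\phi(v)$. The derivation $\sigma_{ik}$ gives the factor $(-1)^{p-1}$. Hence $\phi\sigma_{ik}=\kappa(-1)^n\sigma_{ik}\phi$.

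Since $[e_i,w]=\sum_k\sigma_{ik}w$, the images of the $\sigma_{ik}$ span $\Lie(n)$. By L2)(i) and induction, $\phi$ maps $\cH_n$ onto $\Lie(n)$ and $\dim\cH_n\le(n-1)!$. So $\phi$ is an isomorphism.

It suffices to check (\ref{star}) for $u=\sigma_{nk}v$. For $k\neq1$ the left side is zero, and on the right the two orders of $n$ and $k$ cancel. For $k=1$ only $\pi_2=n$ contributes. Moving $\gamma_{1n}$ to the end costs $(-1)^{n-2}$, and so does deleting $n$ from $\pi$. What remains is (\ref{star}) for $n-1$. \done

We now bring in the gauge algebra. Let $L=\bigoplus_{n\ge1}L_n$ be the free graded Lie algebra on a copy $\bar\g$ of $\g$ placed in degree one. The substitution $e_i\mapsto\bar X_i$ identifies $\Lie(n)\otimes\g^{\otimes n}$, modulo permutations, with $L_n$. By L3), colored classes in $\cH_n$ are thus elements of $L_n$.

Let $\g$ act on $L$ by $[X,\bar Y]=\overline{[X,Y]}$. The semidirect product $\g\oplus L$ has an odd derivation $b$ with $b\bar X=X$, $bX=0$ and $b^2=0$. This is Mostovoy's description of a complex introduced by Pirashvili [9]. One checks that $bL_2=0$, so $L'=\bigoplus_{n\ge2}L_n$ is a differential subalgebra.

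Given $P$, let $\omega(Y;X_1,\dots,X_{N-1})$ be the antisymmetrization in the $X$'s of
\[
P(Y,X_1,[X_2,X_3],\dots,[X_{N-2},X_{N-1}]).
\]
We view $\omega$ as a linear form on words $\bar Y\bar X_1\cdots\bar X_{N-1}$, and so on $L_N$. Antisymmetrization kills every element of $L'$, so $\omega$ vanishes on $[L',L']$. Since $P$ is symmetric, $\omega$ also vanishes on tensors antisymmetric in all $N$ places.

\begin{description}
\item[L4)] \emph{For each $g$ there is a $z\in L_N$ with $bz=0$ such that, for every $P$, $\omega(z)$ is the right side of (\ref{rule}) times a nonzero constant depending only on $N$.}
\end{description}

Consider forms on $S^{N+1}$ with values in $\g\oplus L$. Grade them by form degree minus $L$-degree, and use the differential $d+b$ with the usual sign rule. An element $\alpha$ of degree one is flat if $(d+b)\alpha+\frac12[\alpha,\alpha]=0$. For $L$-valued $\beta$ of degree zero, the gauge transformation
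\[
\alpha\mapsto e^{\ad\beta}\alpha-\frac{e^{\ad\beta}-1}{\ad\beta}\,(d+b)\beta
\]
is a finite sum and preserves flatness.

Apply this to the flat element $\vartheta$, with $\beta=\pm\bar\vartheta$ chosen so that $b\beta=\vartheta$. The result is $\sum_{k\ge1}\alpha_k$, where
\[
\alpha_k=\frac{k}{(k+1)!}(\ad\beta)^k\vartheta-\frac1{k!}(\ad\beta)^{k-1}d\beta
\]
is a $(k+1)$-form with values in $L_k$. Flatness gives $b\alpha_1=0$, so $\alpha_1=0$. Thus $d\beta=\xi/2$, where $\xi=[\beta,\vartheta]=\pm\overline{[\vartheta,\vartheta]}$, and
\[
\alpha_k=\frac{k-1}{2(k+1)!}(\ad\beta)^{k-1}\xi .
\]
Put $y_j=\omega(\beta^j\xi\beta^{N-1-j})$. The symmetries of $\omega$ give $y_1=\dots=y_{N-1}$ and $\sum_jy_j=0$. The binomial expansion then yields
\[
\omega\big((\ad\beta)^{N-1}\xi\big)=y_1-y_0=-\frac N{N-1}\,y_0,
\]
and $y_0=\pm P(\vartheta,[\vartheta,\vartheta],\dots,[\vartheta,\vartheta])$. So $\int\omega(\alpha_N)$ has the required value.

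It remains to remove $\alpha_2,\dots,\alpha_{N-1}$ without changing this integral. Let $\alpha_k$ be the lowest remaining component, $2\le k<N$. Flatness gives $b\alpha_k=0$ and $d\alpha_k=-b\alpha_{k+1}$. So $\alpha_k$ defines a closed $(k+1)$-form with values in the homology of $b$. This form is exact, since $H^{k+1}(S^{N+1})=0$. Hence $\alpha_k=d\beta_k+b\beta_{k+1}$, with $\beta_j$ an $L_j$-valued $j$-form and $b\beta_k=0$. The gauge transformation by $\beta_k+\beta_{k+1}$ removes $\alpha_k$ and creates no lower component. It changes $\alpha_N$ only by an exact form and by terms in $[L',L']$.

In the end only $\alpha_N$ is left, and flatness says $b\alpha_N=0$. Take $z=\int\alpha_N$. \done

We now prove R2), in four steps. By L2)(iii) and L3) there is a colored separated tensor $\Psi_N$ of zero curvature whose class is $z$. By L1), $\Psi_N=\partial_0\Lambda^{(N)}$.

\medskip\noindent
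\emph{Step 1. The curvature of $\partial_1\Lambda^{(N)}$ is separated, and its class in $L_{N-1}$ is $\pm bz=0$.}

By linearity we may treat one term $\Psi\otimes X$ of $\Psi_N$, where $X=X_1\otimes\dots\otimes X_N$ and $\Psi=\sum d_i\Lambda_i$ is separated. Let $\mu_{ik}$ set $x_i=x_k$ and multiply slot $i$ into slot $k$ from the left. Let $X^{ik}$ be $X$ with $X_i$ deleted and $X_k$ replaced by $[X_k,X_i]$. The contribution to $\partial_1\Lambda^{(N)}$ is $\sum_{i\neq k}\mu_{ik}\Lambda_i\otimes X^{ik}$. By the Leibniz rule its curvature is
\begin{equation}
\sum_{i\ne k}v_{ik}\otimes X^{ik}+\sum_{i<k}\mu_{ik}\hat d_{ik}(d_i\Lambda_i+d_k\Lambda_k)\otimes X^{ik},
\qquad v_{ik}=\mu_{ik}\hat d_i\Lambda_i .
\label{curv}
\end{equation}
In the second sum we have combined $(i,k)$ with $(k,i)$; the wedge product and the bracket both change sign. That sum is zero, because $\hat d_{ik}(d_i\Lambda_i+d_k\Lambda_k)=\hat d_{ik}\Psi$ vanishes at $x_i=x_k$.

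Put $\rho_i=\hat d_i\Lambda_i$. It is a function of compact support in $x_i$, it is closed in the other slots, and $d_i\rho_i=\hat d_i\Psi$ is separated. So $\rho_i$ vanishes when two of the other arguments are close, and it is independent of $x_i$ near $x_i=x_k$. It follows that $v_{ik}$ is closed and separated. It also follows that $\rho_i-\sum_k\chi_{ik}v_{ik}$ is separated for small $\epsilon$. Taking its exterior derivative gives, for each $i$,
\begin{equation}
[\Psi]=\sum_{k\neq i}\sigma_{ik}[v_{ik}].
\label{dec}
\end{equation}

Write $b=\sum_ib_i$, where $b_i$ acts on the letter $\bar X_i$. In a Lie monomial, $\sigma_{ik}$ replaces $\bar X_k$ by $[\bar X_i,\bar X_k]$, and $b_i$ turns this into $\overline{[X_i,X_k]}$. The two operations pass the same letters, so their signs cancel. Now apply $b_i\phi$ to (\ref{dec}), use L3), and sum over $i$. The result is that $b$ of the class of $\Psi\otimes X$ is the class of (\ref{curv}), up to a sign depending only on $N$.

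\medskip\noindent
\emph{Step 2. There is $\Lambda=\Lambda^{(N)}+\dots+\Lambda^{(1)}$ such that $\partial\Lambda=\Psi_N+\dots+\Psi_1$ is separated in every order.}

Let $V(x)$ be parallel transport along the first coordinate direction. It is the formal solution of $\partial V/\partial x^1=-A_1V$ that equals 1 for large negative $x^1$. Then $\delta_\lambda V=-\lambda V$, so $\mathcal F=V^{-1}FV$ is gauge invariant.

Suppose we have reached
\[
\partial(\Lambda^{(N)}+\dots+\Lambda^{(n+1)})=\Psi_N+\dots+\Psi_{n+1}+\Phi,
\]
where $\Phi$ is symmetric of order $n$, and the $\Psi$'s vanish whenever two arguments are within $\epsilon$. Smear $\mathcal F(x_1)\otimes\dots\otimes\mathcal F(x_n)$ with a test function supported where $|x_i-x_k|<\epsilon$, for some $i\ne k$. This gives a gauge-invariant functional $J$. Each of its terms has a field at $x_i$ and another at $x_k$, so $J$ vanishes on the $\Psi$'s. Hence $\langle J,\Phi\rangle=0$. But the term of order $n$ in $J$ is the smeared product of the $dA$'s. So the curvature of $\Phi$ is separated.

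By L2)(ii) there is a separated $\Psi_n$ with the same curvature as $\Phi$. For $n=N-1$ this uses Step 1. By L1), $\Psi_n-\Phi=\partial_0\Lambda^{(n)}$, and the induction continues. It ends at $n=1$, since $\partial_1\Lambda^{(1)}=0$.

\medskip\noindent
\emph{Step 3. If $W$ satisfies (\ref{anom}), then $\langle W,\partial\Lambda\rangle$ is $\omega(z)$ times a nonzero constant depending only on $N$.}

Take a box in $M$ whose interior contains all arguments in the support of $\Lambda$. Let $\zeta$ be smooth, of compact support, and equal to 1 on the box, and put $\theta=\zeta\log V$. For $\lambda$ supported in the box, $\delta_\lambda e^\theta=-\lambda e^\theta$. Let $A^t$ be the gauge transform of $A$ by $e^{t\theta}$. At $t=1$ it is invariant under such $\lambda$, so the functional $W(A^{t})|_{t=1}$ vanishes on $\partial\Lambda$. Integrating (\ref{anom}), as Wess and Zumino do [5], gives
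\begin{equation}
W(A^t)|_{t=1}-W(A)=\int_0^1dt\int_M(\iota_\theta Q_P)(A^t).
\label{wz}
\end{equation}

We sort the right side by the number of factors $F$ in $Q_P$. Terms with two or more are semilocal, since the curvature of $A^t$ is $e^{-t\theta}Fe^{t\theta}$. Terms with none have order at least $N+1$ in $A$. Neither kind contributes on $\partial\Lambda$. By (\ref{cs}), the part of $Q_P$ linear in $F$ is $c\,\omega(F;A,\dots,A)$, where
\[
c=m(m+1)\int_0^1t\,\Big(\frac{t^2-t}2\Big)^{m-1}dt\neq0 .
\]
Its contribution to (\ref{wz}) begins in order $N$, with
\[
c\,(N-1)\int_0^1dt\int_M\omega(dA;\theta_1,A+t\,d\theta_1,\dots,A+t\,d\theta_1),
\]
where $\theta_1$ is the part of $\theta$ linear in $A$. Drop semilocal terms and integrate by parts. This leaves $c\int\omega(A;d\theta_1,\dots,d\theta_1)$, which up to semilocal terms is $c\,S$, with
\[
S=\int_M\omega(A;a,\dots,a),\qquad a=A+d\theta_1 .
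\]
Therefore $\langle W,\partial\Lambda\rangle=-c\,\langle S,\Psi_N\rangle$.

On the box, $a$ is the axial gauge primitive of $dA$, and depends on $dA$ alone. We may replace it by the Biot-Savart primitive $\pm\int_y\gamma(x-y)\wedge dA(y)$. Indeed the two differ by $d\varphi$, with $\varphi$ linear in $dA$. After integration by parts, the change in $S$ consists of two kinds of terms. Those depending on $dA$ alone vanish on $\Psi_N$ because it has zero curvature. Those with $A$ and $dA$ at the same point vanish because it is separated.

With the new primitive, a term $\Psi\otimes X$ of $\Psi_N$ contributes
\[
\pm\sum_{s\in S_N}\omega(X_{s_1};X_{s_2},\dots,X_{s_N})\,
(\gamma_{s_1s_2}\gamma_{s_1s_3}\cdots\gamma_{s_1s_N},\,[\Psi]),
\]
the sign depending only on $N$. By (\ref{star}) and the antisymmetry of $\omega$, the total is $\langle S,\Psi_N\rangle=\pm(N-1)!\,\omega(z)$.

\medskip\noindent
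\emph{Step 4. The terms $\Psi_n$ with $n<N$ can be eliminated.}

Since $\g=[\g,\g]$, each $\Psi_n$ is a sum of terms $\psi\otimes[Y,X]\otimes X_2\otimes\dots\otimes X_n$ with $\psi$ separated. For such a term add a slot $x_0$ of degree zero and color $X$, and put
\[
\Lambda'=\chi_{01}\psi\otimes X\otimes Y\otimes X_2\otimes\dots\otimes X_n .
\]
For small $\epsilon$, $\partial_1\Lambda'$ is the given term and $\partial_0\Lambda'$ is separated of order $n+1$. Also $\langle W,\partial\Lambda'\rangle=0$, because every term of the anomaly has at least two fields at one point while $\psi$ is separated. Subtract these $\Lambda'$ from $\Lambda$, for $n=1,\dots,N-1$ in turn. Then $\partial\Lambda$ is separated and purely of order $N$, and $\langle W,\partial\Lambda\rangle$ is unchanged.

No choice in the construction of $\Lambda$ depended on $P$ or $W$. By Step 3 and L4), a constant multiple of $\partial\Lambda$ is the $\Psi_g$ of R2). \done

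The order $N$ in R2) cannot be lowered. In orders below $N$ the right side of (\ref{wz}) is semilocal. It is also independent of $\zeta$ once the box contains the support of $A$, since each term has a factor $F$. Adding these terms to $\hat W$ restores all the Ward identities among $W_1,\dots,W_{N-1}$, whatever the anomaly.

Equation (\ref{anom}) contains no metric, so (\ref{rule}) remains true when $\Psi_g$ is dilated. Suppose $P$ is not decomposable and $W_N$ is a locally integrable function on $U_N$. Then for a fixed compact $C\subset U_N$ and all $\ell>0$,
\[
\int_C|W_N(\ell x_1,\dots,\ell x_N)|\,dx\ \ge\ c'\,\ell^{-N(N-1)},\qquad c'>0 .
\]
In four dimensions a nonabelian anomaly thus keeps the four-current function from falling faster than $\ell^{-12}$, with no assumption on contact terms. No such bound follows from a decomposable anomaly, since the added terms in (\ref{added}) carry that anomaly and vanish at distinct points.

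Above four dimensions the dividing line is no longer between abelian and nonabelian. For $N=6$ the anomaly of an $SU(2)$ doublet can be removed, since $\tr X^4=\frac12(\tr X^2)^2$. That of the fundamental representation of $SU(4)$ cannot.

We have treated classical gauge fields only. The unitarity of the theories obtained by quantizing the gauge field in (\ref{added}) has been disputed [10], and we make no claim about it.

\bigskip\bigskip
\centerline{{\bf REFERENCES}}

\begin{description}
\item[{[1]}] P. Federbush, ``Chiral Anomalies? A Voice for Choice'', hep-th/9512132.

P. Federbush, ``The Axial Anomaly Revisited'', hep-th/9606110.

\item[{[2]}] M.B. Green and J.H. Schwarz, ``Anomaly Cancellations in Supersymmetric $D=10$ Gauge Theory and Superstring Theory'', {\it Phys. Lett.} {\bf B149}, 117 (1984).

Y. Nakayama, ``On the Realization of Impossible Anomalies'', arXiv:1804.02940.

\item[{[3]}] M.F. Atiyah and I.M. Singer, ``Dirac Operators Coupled to Vector Potentials'', {\it Proc. Natl. Acad. Sci. USA} {\bf 81}, 2597 (1984).

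L. Alvarez-Gaum\'e and P. Ginsparg, ``The Topological Meaning of Non-Abelian Anomalies'', {\it Nucl. Phys.} {\bf B243}, 449 (1984).

\item[{[4]}] Y. Frishman, A. Schwimmer, T. Banks and S. Yankielowicz, ``The Axial Anomaly and the Bound-State Spectrum in Confining Theories'', {\it Nucl. Phys.} {\bf B177}, 157 (1981).

S. Coleman and B. Grossman, ``\,'t Hooft's Consistency Condition as a Consequence of Analyticity and Unitarity'', {\it Nucl. Phys.} {\bf B203}, 205 (1982).

H. Sonoda, ``Understanding Chiral Anomaly in Coordinate Space'', hep-th/9608050.

\item[{[5]}] W.A. Bardeen, ``Anomalous Ward Identities in Spinor Field Theories'', {\it Phys. Rev.} {\bf 184}, 1848 (1969).

J. Wess and B. Zumino, ``Consequences of Anomalous Ward Identities'', {\it Phys. Lett.} {\bf B37}, 95 (1971).

B. Zumino, Y.-S. Wu and A. Zee, ``Chiral Anomalies, Higher Dimensions, and Differential Geometry'', {\it Nucl. Phys.} {\bf B239}, 477 (1984).

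\item[{[6]}] W. Greub, S. Halperin and R. Vanstone, {\it Connections, Curvature, and Cohomology}, Vol. III, Ch. VI (Academic Press, 1976).

Y. F\'elix, S. Halperin and J.-C. Thomas, {\it Rational Homotopy Theory}, \S16 (Springer, 2001).

\item[{[7]}] R. Bott and L.W. Tu, {\it Differential Forms in Algebraic Topology}, \S\S4--5 (Springer, 1982).

\item[{[8]}] F.R. Cohen, in {\it The Homology of Iterated Loop Spaces}, Lecture Notes in Math. {\bf 533} (Springer, 1976).

D. Sinha, ``The Homology of the Little Disks Operad'', math/0610236.

\item[{[9]}] T. Pirashvili, ``A Subcomplex of Leibniz Complex'', arXiv:1904.00121.

J. Mostovoy, ``Differential Graded Lie Algebras and Leibniz Algebra Cohomology'', arXiv:1910.03754.

\item[{[10]}] C. Adam, ``Investigation of Anomalous Axial QED'', hep-th/9703130.

P. Federbush, ``Comments on `Investigation of Anomalous Axial QED'\,'', hep-th/9703175.
\end{description}

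\end{document}
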